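\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\title{Classification of positive solutions to critical equations of arbitrary order on cones with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq3$ and $0<s<n/2$, we study $(-\Delta)^su=u^{\frac{n+2s}{n-2s}}$ on an $n$-dimensional cone of non-negative Ricci curvature with its vertex removed. We prove that every positive solution is radial unless the cone is Euclidean. Nothing is assumed at the vertex or at infinity. Consequently, the Frank--K\"onig classification of singular solutions of the critical biharmonic equation holds on all such cones and for all real orders. This determines the metrics of constant positive $Q$-curvature which are conformal to a cylinder over a positive Einstein manifold.
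\end{abstract}

\section{Introduction and main results}

Let $(N,h)$ be a closed connected Riemannian manifold of dimension $n-1\geq2$ with
\begin{equation}\label{ric}
\Ric_h\geq(n-2)h .
\end{equation}
Let $\C=(0,\infty)\times N$ carry the metric $dr^2+r^2h$, and write $|x|=r$ for the distance to the vertex $o\notin\C$. Condition \eqref{ric} says that $\C$ has non-negative Ricci curvature. The unit sphere $N=\Sp^{n-1}$ gives $\C=\R^n\setminus\{0\}$. The subject of this paper is the equation
\begin{equation}\label{pde}
(-\Delta)^su=u^p,\quad u>0\quad\text{in }\C,\qquad 0<s<\frac n2,\quad p=\frac{n+2s}{n-2s}.
\end{equation}
We abbreviate $\sigma=\frac n2-s$.

For integer $s$ we consider classical solutions $u\in C^{2s}(\C)$. For other $s$, a solution is a positive continuous function with
\begin{equation}\label{int}
u=I_s(u^p),\qquad I_sf=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_tf\,dt ,
\end{equation}
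where $P_t$ is the minimal heat semigroup of $\C$. In Euclidean space $I_s$ is the Riesz potential. We will see that classical solutions satisfy \eqref{int} as well.

The Euclidean case is completely understood. For $s=1$ it goes back to Caffarelli, Gidas and Spruck \cite{CGS}. For $s=2$, Lin \cite{Lin} proved that singular solutions are radial, and Frank and K\"onig \cite{FK} classified them. Their theorem was recently extended to $0<s<1$ by Jin, Liao and Xiong \cite{JLX}, to integer $s$ by K\"onig \cite{Ko}, and to all $s$ by Andrade, DelaTorre, K\"onig, Ratzkin, Wei and Yang \cite[Theorem 1]{A}. Together with the classification of regular solutions \cite{CLO,Li}, this reads as follows.

\begin{theoremA}
There are $a_0>0$ and even periodic functions $v_a$, $a\in(0,a_0]$, with $v_a(0)=\min v_a=a$ and $v_{a_0}\equiv a_0$, such that the solutions of \eqref{pde} in $\R^n\setminus\{0\}$ which are unbounded near $0$ are exactly
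\begin{equation}\label{del}
u(x)=|x|^{-\sigma}v_a(\ln|x|+t_0),\qquad a\in(0,a_0],\ t_0\in\R .
\end{equation}
The other solutions are the translates of
\begin{equation}\label{bub}
u(x)=c_{n,s}\Big(\frac{\lambda}{1+\lambda^2|x|^2}\Big)^{\sigma},\qquad\lambda>0 .
\end{equation}
\end{theoremA}

The proofs begin by reflecting $u$ in planes or spheres in order to show that it is radial. A general cone has no such reflections. Our first main result says that \eqref{ric} can take their place.

\begin{theorem}\label{sym}
Assume \eqref{ric} and that $N$ is not isometric to $\Sp^{n-1}$. Then for all $0<s<n/2$, every solution of \eqref{pde} is a function of $|x|$.
\end{theorem}

The radial equation does not depend on $N$, so we obtain a classification.

\begin{theorem}\label{class}
Assume \eqref{ric} and $0<s<n/2$. The solutions of \eqref{pde} which are unbounded near $o$ are exactly the functions \eqref{del}. If $N$ is not isometric to $\Sp^{n-1}$, the other solutions are exactly the functions \eqref{bub}.
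\end{theorem}

The classification in \cite{FK} is the case $s=2$, $N=\Sp^{n-1}$. We stress that the analysis of radial solutions is quoted from Theorem A. What we add is Theorem \ref{sym}. Its curvature hypothesis is optimal, at least for integer orders.

\begin{theorem}\label{sharp}
Let $s<n/2$ be a positive integer and $\delta>0$. There is a non-round metric $h$ on the sphere with $\Ric_h\geq(n-2-\delta)h$ for which \eqref{pde} has a non-radial solution.
\end{theorem}

Theorem \ref{class} has a geometric meaning. If $\Ric_h=(n-2)h$, then $\C$ is Ricci-flat and conformal to $(\R\times N,dt^2+h)$, and for integer $s$ its GJMS operator of order $2s$ is $(-\Delta)^s$; see \cite{Go}. Thus, for non-round $N$, every metric conformal to $dt^2+h$ with constant positive $Q$-curvature of order $2s<n$ is, up to scaling and translation, either $v_a^{2/\sigma}(dt^2+h)$ or the Einstein metric $(\cosh t)^{-2}(dt^2+h)$. By lifting, this also determines all such metrics on $\Sp^1\times N$, for circles of any length.

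The earlier work on curved spaces which is closest to ours concerns minimizers or solutions without singularities. Petean \cite{Pe} studied the Yamabe constant of $\R\times N$ by symmetrization. Obata-type theorems on closed Einstein manifolds are due to V\'etois \cite{Ve} in order four and to Lin and Wu \cite{LW} in order six. For fourth order equations on complete manifolds see \cite{LWZ}, and for finite energy solutions on cylinders see \cite[Theorem 5.2]{CKN}. Integral identities of Obata type detect Einstein metrics. They do not seem suited to the solutions \eqref{del}, which have infinite energy and do not define Einstein metrics.

Let us compare our proof with the method of moving spheres \cite{LZ,Li}. That method compares $u(x)$ with $u(y)$, where $y$ is the image of $x$ under an inversion. If one uses a rotation invariant family of spheres, the resulting inequalities involve only $|x|$, $|y|$ and the distance between $x$ and $y$, so they make sense on every cone. The main point is that $I_s$ preserves them (Proposition \ref{main}). In $\R^n$ this is read off from the kernel. On $\C$ and for $s<1$ we use the extension of \cite{CS,ST} and a two-point maximum principle, in the spirit of reflection coupling \cite{Ke} and of \cite{AC}. For higher orders this argument breaks down, because $\Delta u$ does not transform covariantly under inversions. Our key step is Lemma \ref{perron}, which produces an auxiliary function that lets us pass from $s-2$ to $s$. Only first derivatives have to be commuted with the heat flow, and this is why a Ricci bound suffices. Our coordinates are those of the ambient space \cite{FG}, and the operators $D^e_\gamma$ below are multiples of the degenerate Laplacians in \cite{GW}. No result from these two works is needed.

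\section{An order preserved by Riesz potentials}

In this section $N$ satisfies \eqref{ric} and is not $\Sp^{n-1}$. By Cheng's theorem its diameter is less than $\pi$, so any two points of $\C$ are joined by a minimizing geodesic in $\C$. Their distance is given by
\[
d(x,y)^2=|x|^2+|y|^2-2|x||y|\cos\vartheta(x,y),
\]
where $\vartheta$ is the distance of the projections to $N$. We write $\lambda x$ for dilations and put $\omega=1+|x|^2$ and $Z=r\partial_r$. Then $\nabla Z=\mathrm{Id}$ and $\Ric(Z,\cdot)=0$. The semigroup $P_t$ commutes with averaging over $N$ and acts on radial functions as in $\R^n$.

Fix $\Lambda>0$. Let $K=K_\Lambda$ be the set of $e=(\alpha,b,\beta)\in\R\times\R^n\times\R$ with $\alpha,\beta\geq0$ and
\[
Q(e):=(1+\Lambda)\alpha\beta-(\alpha-\beta)^2-|b|^2\geq0 .
\]
The form $Q$ is Lorentzian, so $K$ is a closed convex cone. On $K$ the numbers $\alpha$ and $\beta$ are comparable, and $|b|\leq C\alpha$. The element $\mathbf 1=(1,0,1)$ is interior, and the interior of $K$ is the union of the sets $K_{\Lambda'}\setminus\{0\}$, $\Lambda'<\Lambda$.

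For $X,Y\in\R\times(\C\cup\{o\})\times\R$ we write $X\preceq Y$ if
\[
(Y_1-X_1,\,b,\,Y_3-X_3)\in K\qquad\text{for }|b|=d(X_2,Y_2),
\]
and $X\prec Y$ if this triple is interior. By convexity and the triangle inequality, $\preceq$ is transitive. For $\lambda>0$, $x\in\C$ and $z\geq0$ we put
\[
[\lambda,x,z]=\big(\lambda,\lambda x,\lambda(|x|^2+z^2)\big),\qquad[\lambda,x]=[\lambda,x,0].
\]
At this point the function $m(X)=X_1X_3-|X_2|^2$ equals $\lambda^2z^2$. A \emph{pair} consists of two such points with $X\preceq Y$ and $m(X)=m(Y)$. It is \emph{strict} if $X\prec Y$. By homogeneity we usually normalize it as
\[
X=[\kappa,x,z],\qquad Y=[1,y,\kappa z],\qquad0<\kappa\leq1 .
\]
When a function $U(x,z)$ has been assigned a \emph{degree} $\gamma>0$, we set $\tilde U([\lambda,x,z])=\lambda^{-\gamma}U(x,z)$. We call $U$ \emph{monotone}, or $\Lambda$-monotone, if $\tilde U(X)\geq\tilde U(Y)$ for all pairs, that is,
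\[
U(x,z)\geq\kappa^\gamma U(y,\kappa z).
\]
For functions on $\C$ we use only the pairs with $z=0$. For example, $\omega^{-\gamma}$ is monotone of degree $\gamma$. Let $\M_\gamma$ be the set of monotone Borel functions $f$ of degree $\gamma$ on $\C$ with $0\leq f\leq C\omega^{-\gamma}$ for some $C$.

For $f\in\M_\gamma$, radial comparison gives $P_tf\leq C(1+t)^{-\mu}$ for every $\mu<\min\{\gamma,n/2\}$. By interior estimates, the derivatives of $P_tf$ locally obey the same bound for $t\geq1$, and they grow at most like a power of $1/t$ as $t\to0$. Hence, for $j<\min\{\gamma,n/2\}$,
\[
E_jf(x,z)=\int_0^\infty t^{j-1}e^{-z^2/4t}P_tf(x)\,dt
\]
is smooth on $\C\times(0,\infty)$, and $\partial_zE_jf=-\frac z2E_{j-1}f$. The goal of this section is the following result.

\begin{proposition}\label{main}
Let $-1\leq s<n/2$ and $f\in\M_{n/2+s}$. Then $E_sf$ is monotone of degree $n/2-s$ on $\C\times(0,\infty)$.
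\end{proposition}

We first describe pairs in Euclidean terms. A \emph{mirror} at $x$ is a triple $e=(\alpha,b,\beta)$ with $b\in T_x\C\cong\R^n$. We regard it as the polynomial $\alpha(|\xi|^2+z^2)-2b\cdot\xi+\beta$ on $T_x\C\times\R$. With $\bar x=Z(x)$, we denote its value at $(\bar x,z)$ by $e(x,z)$, and we put $e(x)=e(x,0)$ and $\nabla e=2(\alpha\bar x-b)$. At the point $x$ we define
\[
T^e_\gamma\phi=\nabla e\cdot\nabla\phi+2\gamma\alpha\phi,\qquad
D^e_\gamma\phi=-\Delta\phi-(2\gamma+2-n)\frac{T^e_\gamma\phi}{e(x)} .
\]

Given a pair, choose a minimizing geodesic $\mathsf c:[0,1]\to\C$ from $x$ to $y$ and identify the tangent spaces along it by parallel transport. Since $\nabla Z=\mathrm{Id}$, we have $Z(\mathsf c(\theta))=\bar x+\theta\mathsf c'$, and the charts $x(\xi)=\exp_x(\xi-\bar x)$ and $y(\eta)=\exp_y(\eta-\bar y)$ satisfy $|x(\xi)|=|\xi|$ and $|y(\eta)|=|\eta|$. Let $J=(1-\theta)(\xi-\bar x)+\theta(\eta-\bar y)$, and write the energy of the curve $\exp_{\mathsf c(\theta)}J$ as $|\xi-\eta|^2-R(\xi,\eta)$. Then $R$ is smooth and, by the second variation formula,
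\begin{equation}\label{R}
R=\int_0^1\langle\mathrm{Rm}(J,\mathsf c')\mathsf c',J\rangle\,d\theta+O(|\xi-\bar x|^3+|\eta-\bar y|^3).
\end{equation}
The energy bounds the squared distance from above, so the law of cosines gives
\begin{equation}\label{dist}
d(\lambda x(\xi),y(\eta))^2\leq|\lambda\xi-\eta|^2-\lambda R(\xi,\eta),
\end{equation}
with equality at $(\bar x,\bar y)$. In these charts $e_0=Y-X$ is an element of $K$, which we call the mirror of the pair. As a polynomial in $\Xi\in\R^{n+1}$,
\[
e_0=|\Xi-(\bar y,\kappa z)|^2-\kappa|\Xi-(\bar x,z)|^2 .
\]
We call the pair \emph{proper} if $(x,z)\neq(y,\kappa z)$. In this case $e_0(x,z)>0>e_0(y,\kappa z)$.

If a point $[\lambda,x,z]$ moves in a chart with velocity $-e$, then $\dot\lambda=-\alpha$, $2\lambda\dot x=\nabla e$ and $2\lambda z\dot z=\alpha z^2-e(x)$. Hence
\begin{equation}\label{deriv}
\dot m=-\lambda e(x,z),\qquad
\dot{\tilde U}=\tfrac12\lambda^{-\gamma-1}\Big(T^e_\gamma U-\frac{e(x)-\alpha z^2}{z}\,\partial_zU\Big).
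\end{equation}
For motions within $\{z=0\}$ the last term is absent. We record three facts.

(a) \emph{If $X\neq Y$, then $\kappa<1$, the point $y$ lies in a compact set $A_\Lambda\subset\C$ depending only on $\Lambda$, and $\kappa(|x|^2+z^2)\leq|y|^2+\kappa^2z^2\leq C$.} Indeed, $e_0=(\alpha,b,\beta)\neq0$, and $e_0(y,\kappa z)\leq0$ means that $\alpha(|y|^2+\kappa^2z^2)+\beta\leq2b\cdot\bar y$.

(b) \emph{A proper pair can be made strict by an arbitrarily small motion of $X$ alone, or of $Y$ alone.} Let $e$ be interior to $K$. By \eqref{deriv}, we can move $X$ within its level set of $m$ so that $Y-X$ has velocity $e-\frac{e(x,z)}{e_0(x,z)}e_0$. After a short time $\ep$, the difference $Y-X$ lies in $K$ at distance at least $c\ep$ from $\partial K$, while $R=O(\ep^2)$. For $Y$ we use the velocity $e-\frac{e(y,\kappa z)}{e_0(y,\kappa z)}e_0$. In particular, the monotonicity of a continuous non-negative function need only be checked on strict pairs.

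(c) \emph{Let $0\neq e\in K$ be a mirror at $x$ with $e(x)=0$. For small $\ep>0$,}
\[
\kappa_\ep=(1+2\alpha\ep)^{-2},\qquad x_\ep=\exp_x(\ep\nabla e),\qquad y_\ep=\exp_x(-\ep\sqrt{\kappa_\ep}\,\nabla e)
\]
\emph{define a pair with mirror $(1-\kappa_\ep)e/\alpha$.} This is a direct computation. If $\phi$ and $\psi$ have the same value and gradient at $x$, then $\phi(x_\ep)-\kappa_\ep^\gamma\psi(y_\ep)=2\ep T^e_\gamma\phi(x)+o(\ep)$.

The next lemma is our substitute for the Kelvin transform. Let $L_\nu=\Delta+\partial_z^2+\frac{1-2\nu}z\partial_z$.

\begin{lemma}\label{two}
Let $(X,Y)$ be a proper pair. Let $\phi,\psi$ be locally defined $C^2$ functions of degree $\gamma$ with $\tilde\phi(X')\geq\tilde\psi(Y')$ for all nearby pairs, and with equality at $(X,Y)$.
\begin{enumerate}
\item[(i)] If $z>0$ and $\gamma=\frac n2-\nu$, then $L_\nu\phi(x,z)\geq\kappa^{\gamma+2}(L_\nu\psi)(y,\kappa z)$.
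\item[(ii)] If $\phi,\psi$ are functions on $\C$, so that $z=0$, and if $\gamma\geq\frac{n-2}2$, then
\[
D^e_\gamma\phi(x)\leq\kappa^{\gamma+2}D^{e'}_\gamma\psi(y)\qquad\text{for all }e,e'\in K\text{ with }e(x)>0>e'(y).
\]
This also holds when $X=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We parametrize normalized points $X',Y'$ with $m(X')=m(Y')$ by the above charts, and denote the first component of $X'$ by $\lambda$. Put
\[
F=\lambda^\gamma\big(\tilde\phi(X')-\tilde\psi(Y')\big),\qquad\Theta=Q(Y'-X')+\lambda R .
\]
By \eqref{dist}, $F$ has a local minimum on $\{\Theta\geq0\}$ at $(X,Y)$. If $Q(e_0)=0$, then $d\Theta\neq0$ by (b). Hence there is $\mu\geq0$ such that $F-\mu\Theta$ has a critical point at $(X,Y)$, with non-negative Hessian on $\ker d\Theta$. If $Q(e_0)>0$, the minimum is unconstrained and we take $\mu=0$.

Let $\iota$ be the inversion in the sphere $\{e_0=0\}$, taken in $\R^{n+1}$ for (i) and in $\R^n$ for (ii), and let $k=|D\iota|$ be its conformal factor. At $\Xi_0=(\bar x,z)$ we have $\iota\Xi_0=(\bar y,\kappa z)$ and $k=\kappa$. We restrict to the points $X'=[k(\Xi),\Xi]$, $Y'=[1,\iota\Xi]$. For these, $Y'-X'$ is a positive multiple of $e_0$, and $F$ becomes $w=\phi-k^\gamma\psi\circ\iota$. If $Q(e_0)=0$, then $\Theta=kR$ along this family, which is therefore tangent to $\ker d\Theta$.

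The map $D\iota(\Xi_0)$ is $\kappa$ times the reflection along $\Xi_0-\iota\Xi_0$. The $\R^n$-component of this vector is $-\mathsf c'$, and multiples of $\mathsf c'$ in $J$ do not contribute to the integral in \eqref{R}. Thus, at $\Xi_0$,
\begin{equation}\label{w}
w=0,\qquad\nabla w=0,\qquad\operatorname{tr}D^2w\geq2\mu\kappa\int_0^1(1-\theta+\theta\kappa)^2\Ric(\mathsf c',\mathsf c')\,d\theta\geq0 .
\end{equation}
At the center of a normal chart, $\Delta$ is the Euclidean Laplacian. So (i) follows from \eqref{w} and the Euclidean Kelvin identity $L_\nu(k^\gamma\psi\circ\iota)=k^{\gamma+2}(L_\nu\psi)\circ\iota$.

The Euclidean operator $D^{e_0}_\gamma$ satisfies the same identity. To see this, reduce to $e_0=|\xi|^2-1$ and put $t=\ln|\xi|$. Then
\[
D^{e_0}_\gamma(|\xi|^{-\gamma}v)=|\xi|^{-\gamma-2}\big(-v_{tt}+(n-2-2\gamma)\coth t\;v_t-\Delta_{\Sp^{n-1}}v+\gamma(n-2-\gamma)v\big),
\]
and the operator in parentheses is even in $t$. Hence \eqref{w} gives (ii) for $e=e'=e_0$. Next, $F\geq0$ along the two motions in (b). By \eqref{deriv} this yields
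\[
\frac{T^e_\gamma\phi(x)}{e(x)}\geq\frac{T^{e_0}_\gamma\phi(x)}{e_0(x)},\qquad
\frac{T^{e'}_\gamma\psi(y)}{e'(y)}\leq\frac{T^{e_0}_\gamma\psi(y)}{e_0(y)},
\]
first for interior $e,e'$ and then by continuity. Since $2\gamma+2-n\geq0$, we obtain (ii).

If $X=Y$, then $\phi$ touches $\psi$ from above at $x$. So their values and gradients agree there, and $\Delta\phi\geq\Delta\psi$. The mirror $e''=e/e(x)-e'/e'(x)\in K$ vanishes at $x$, and (c) gives $T^{e''}_\gamma\phi(x)\geq0$. This again implies (ii).
\end{proof}

We can now treat the low orders.

\begin{lemma}\label{low}
Proposition \ref{main} holds if $f$ is smooth and $s\in[-1,0)\cup(0,1)$.
\end{lemma}

\begin{proof}
Put $\nu=|s|$ and $\gamma=\frac n2-\nu$. Let $U=E_sf$ if $s>0$, and $U=z^{2\nu}E_sf$ if $s<0$. Since $m(X)=m(Y)$ for pairs, it suffices to show that $U$ is monotone of degree $\gamma$. The function $U$ is bounded and continuous up to $z=0$, and integration by parts in $t$ gives $L_\nu U=0$. The substitution $t\mapsto z^2t$ shows that, with a constant $c_s>0$ and locally uniformly in $x$,
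\begin{equation}\label{bdry}
U(x,0)=c_sf(x)\ \text{ if }s<0,\qquad U(x,z)=U(x,0)-c_sz^{2s}f(x)+o(z^{2s})\ \text{ if }s>0 .
\end{equation}
Moreover, $U(\cdot,0)$ is smooth. Let $H=1+|x|^{-1/2}$ if $s<0$, and $H=1+|x|^{-1/2}+E_s(\omega^{-n/2-s})$ if $s>0$. Then $L_\nu H<0$. Suppose that
\[
\ep:=\sup_{\text{pairs}}\frac{\kappa^\gamma U(y,\kappa z)-U(x,z)}{H(x,z)}>0 .
\]
Along a maximizing sequence, $\kappa$ and $|x|$ stay away from zero. By (a), the supremum is attained at a pair with $z\geq0$, which is necessarily proper.

If $z>0$, then Lemma \ref{two}(i) with $\phi=U+\ep H$ and $\psi=U$ gives $L_\nu H\geq0$, which is false. If $z=0$ and $s<0$, then \eqref{bdry} contradicts the monotonicity of $f$. Let $z=0$ and $s>0$. By (b), for small $z'>0$ there are pairs $[\kappa',x',z']\preceq[1,y,\kappa'z']$ with $(\kappa',x')$ within $O(z'^2)$ of $(\kappa,x)$. Using \eqref{bdry} for $U$ and $H$, we find
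\begin{align*}
0&\leq(U+\ep H)(x',z')-\kappa'^\gamma U(y,\kappa'z')\\
&=-c_sz'^{2s}\big(f(x)-\kappa^{n/2+s}f(y)+\ep\,\omega(x)^{-n/2-s}+o(1)\big).
\end{align*}
The right side is negative for small $z'$, a contradiction.
\end{proof}

The following lemma is the key to the higher orders. For a field of mirrors $e=(\alpha,b,\beta)$ on $\C$, we write $\rho=\alpha|x|^2-2b\cdot Z+\beta$ and $V=2(\alpha Z-b)$ for the pointwise values of $e(x)$ and $\nabla e$.

\begin{lemma}\label{perron}
Let $1\leq s<n/2$ and $\gamma=\frac n2+s-2$, and let $f\in\M_{\gamma+2}$ be smooth. There is $\tau\in\M_\gamma$ such that, for every smooth field of mirrors with values in $K$,
\begin{equation}\label{key}
\rho\,(f+\Delta\tau)+2(s-1)(V\cdot\nabla\tau+2\gamma\alpha\tau)\geq0\qquad\text{in }\mathcal D'(\C).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{key} is $\rho(f-D^e_\gamma\tau)$. So $\tau$ has to be a subsolution where $\rho>0$ and a supersolution where $\rho<0$. We use Perron's method \cite[Section 4]{CIL} within the class of monotone functions.

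\emph{Step 1. The largest subsolution.} Let $\mathcal S$ consist of the upper semicontinuous $\tau\in\M_\gamma$ with the following property: if $\phi\in C^2$ touches $\tau$ from above at $x$, then $D^e_\gamma\phi(x)\leq f(x)$ for all $e\in K$ with $e(x)>0$. Clearly $0\in\mathcal S$. We have $0<\gamma<n-2$ and
\[
D^{\mathbf 1}_\gamma\omega^{-\gamma}=4\gamma(n-1-\gamma)\omega^{-\gamma-2},\qquad D^{\mathbf 1}_\gamma|x|^{-\gamma}=\gamma(n-2-\gamma)|x|^{-\gamma-2}.
\]
Fix $M$ with $D^{\mathbf 1}_\gamma(M\omega^{-\gamma})\geq f$. Every element of $\mathcal S$ is at most $M\omega^{-\gamma}$, since otherwise some function $M\omega^{-\gamma}+\ep|x|^{-\gamma}$ with $\ep>0$ would touch it from above.

Let $\tau$ be the upper semicontinuous envelope of $\sup\mathcal S$. It has the touching property by \cite[Lemma 4.2]{CIL}. It satisfies the monotonicity inequality on strict pairs, because strictness is an open condition. Moving $X$ as in (b) and using upper semicontinuity, we get the inequality on all pairs. Thus $\tau$ is the largest element of $\mathcal S$. Let $\tau_*$ be its lower semicontinuous envelope.

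\emph{Step 2. If $\psi\in C^2$ touches $\tau_*$ from below at $y_0$, then $D^{e'}_\gamma\psi(y_0)\geq f(y_0)$ for all $e'\in K$ with $e'(y_0)<0$.} Suppose not, and extend $e'$ continuously with values in $K$. After subtracting $d(\cdot,y_0)^4$ from $\psi$ and adding a small constant, we find a small closed ball $B$ such that $e'(y)<0$ and $D^{e'}_\gamma\psi<f$ on $B$, $\psi<\tau$ on $\partial B$, and $\psi>\tau$ somewhere in $B$. Put
\[
\hat\tau(x)=\max\Big\{\tau(x),\ \sup\{\kappa^\gamma\psi(y):\ y\in B,\ [\kappa,x]\preceq[1,y]\}\Big\}.
\]
This function is upper semicontinuous. It is monotone by transitivity, and it belongs to $\M_\gamma$ because $\kappa\omega(x)\leq\omega(y)$ for pairs. We show that $\hat\tau\in\mathcal S$, which contradicts the maximality of $\tau$.

Let $\phi$ touch $\hat\tau$ from above at $x$. We may assume that $\hat\tau(x)>\tau(x)$. Then the supremum is attained, and
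\[
\phi(x)=\kappa^\gamma\psi(y)>\tau(x)\geq\kappa^\gamma\tau(y)\geq0 .
\]
Hence $y\notin\partial B$ and $\psi(y)>0$. If $x=y$, the choice of $(\kappa,y)$ as a maximizer forces $\kappa=1$. So Lemma \ref{two}(ii) applies, and for $e\in K$ with $e(x)>0$ it gives
\[
D^e_\gamma\phi(x)\leq\kappa^{\gamma+2}D^{e'}_\gamma\psi(y)\leq\kappa^{\gamma+2}f(y)\leq f(x).
\]

\emph{Step 3. Passage to distributions.} Let $\Omega$ be the open set of points at which some mirror in $K$ is negative. We claim that $\tau_*=\tau$ almost everywhere in $\Omega$. Near a point of $\Omega$, we add a multiple of $\mathbf 1$ to a field with $\rho<0$ and obtain a smooth field of interior mirrors with $\rho=0$. The corresponding pairs in (c) are strict, so $\tau_*(x_\ep)\geq\kappa_\ep^\gamma\tau(y_\ep)$. The maps $x\mapsto x_\ep$ and $x\mapsto y_\ep$ tend to the identity in $C^1$. Integrating against a non-negative test function and letting $\ep\to0$ proves the claim.

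A locally bounded, upper semicontinuous viscosity subsolution of a linear elliptic equation with smooth coefficients is a subsolution in the sense of distributions; see \cite{Is,HL}. Therefore Step 1 gives \eqref{key} where $\rho>0$, and Step 2 and the claim give it where $\rho<0$. Suppose that $e$ is interior and $\rho(x)=0$. Near $x$ we write $e=(e-\delta\mathbf 1)+\delta\mathbf 1$ with small $\delta>0$ and add the two inequalities. This proves \eqref{key} for interior fields. A general field $e$ is the limit of the interior fields $e+\delta\mathbf 1$.
\end{proof}

Because $\Ric\geq0$, the heat flow of a field of mirrors stays in $K$. By duality this transports \eqref{key} to positive times. The computation is carried out in the appendix.

\begin{lemma}\label{heat}
In the situation of Lemma \ref{perron}, put $\tau_t=P_t\tau$ and $g_t=P_tf+\partial_t\tau_t$. For all $t>0$, $x\in\C$ and mirrors $e\in K$ at $x$,
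\begin{multline}\label{flow}
e(x)g_t+2t\nabla e\cdot\nabla g_t+2nt\alpha g_t+4t^2\alpha\,\partial_tg_t\\
+2(s-1)\big(\nabla e\cdot\nabla\tau_t+4t\alpha\,\partial_t\tau_t+2\gamma\alpha\tau_t\big)\geq0 .
\end{multline}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{main}]
We prove the statement for all $\Lambda$ simultaneously.

\emph{Reduction to smooth $f$.} Since $\Ric_h\geq0$, the heat kernel measures on $N$ issued from two points at distance $\vartheta$ have a coupling supported on points at distance at most $\vartheta$; see \cite{RS}. A pair remains a pair when $\vartheta$ decreases, so $e^{\ep\Delta_N}$ preserves $\M_{n/2+s}$. A dilation replaces $(\alpha,b,\beta)$ by $(\alpha,\lambda b,\lambda^2\beta)$. Hence, given $\Lambda'<\Lambda$, a sufficiently narrow mollification in $\ln r$ turns $\Lambda$-monotone functions into $\Lambda'$-monotone ones. Suppose that the proposition holds, for a given $s$, for smooth functions. By dominated convergence, $E_sf$ is then $\Lambda'$-monotone for all $\Lambda'<\Lambda$, and by (b) it is $\Lambda$-monotone.

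\emph{The range $-1\leq s<1$.} For $s\neq0$ we use Lemma \ref{low}. For $s=0$ we apply the result for $s'>0$ to $f^{1+2s'/n}$ and let $s'\to0$.

\emph{The step from $s-2$ to $s$, for $1\leq s<n/2$.} Let $f$ be smooth and take $\tau$ from Lemma \ref{perron}. By the induction hypothesis, $S=E_{s-2}\tau$ is monotone of degree $\sigma+2$. Hence $z^2S$ is monotone of degree $\sigma$, and it suffices to prove the same for
\[
W=E_sf-\tfrac{z^2}4S .
\]
We multiply \eqref{flow} by $t^{s-2}e^{-z^2/4t}$, integrate, and move all $t$-derivatives onto the weight. This is justified by a cutoff at large $t$, since $s<n/2$ and $s-1<\gamma$. Put $G_j=E_jf-(j-1)E_{j-1}\tau-\frac{z^2}4E_{j-2}\tau$. Using $n-2s=2\sigma=2\gamma-4(s-1)$, we obtain
\[
(e(x)-\alpha z^2)G_{s-1}+2T^e_\sigma G_s+2(s-1)\big(T^e_\sigma E_{s-1}\tau-\alpha z^2S\big)\geq0 .
\]
Now $W=G_s+(s-1)E_{s-1}\tau$ and $-\frac2z\partial_zW=G_{s-1}+(s-1)S$. So the inequality becomes
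\begin{equation}\label{W}
T^e_\sigma W-\frac{e(x)-\alpha z^2}z\,\partial_zW\geq\frac{s-1}2\,e(x,z)\,S .
\end{equation}

Let $(X,Y)$ be a pair with $z>0$ and mirror $e_0$. The Euclidean segment $Y-\theta e_0$, $0\leq\theta\leq1$, corresponds to a curve $X_\theta=[\lambda_\theta,x_\theta,z_\theta]$ from $Y$ to $X$, with $x_\theta$ on the geodesic $\mathsf c$. The function $m(\theta)=m(X_\theta)$ is a polynomial of degree at most two with $m(0)=m(1)>0$ and $m'(1)=-\kappa e_0(x,z)\leq0$. It is therefore positive on $[0,1]$, symmetric about $\frac12$ and non-increasing on $[\frac12,1]$. In particular, $(X_\theta,X_{1-\theta})$ is a pair for $\theta\geq\frac12$, with mirror proportional to $(2\theta-1)e_0$. By \eqref{deriv} and \eqref{W},
\begin{align*}
\tilde W(X)-\tilde W(Y)&\geq-\frac{s-1}4\int_0^1m'(\theta)\tilde S(X_\theta)\,d\theta\\
&=\frac{s-1}4\int_{1/2}^1|m'(\theta)|\big(\tilde S(X_\theta)-\tilde S(X_{1-\theta})\big)\,d\theta\geq0 .\qedhere
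\end{align*}
\end{proof}

\begin{corollary}\label{cor}
Let $0<s<n/2$ and let $f\geq0$ be a monotone Borel function of degree $n/2+s$. If $I_sf$ is finite and continuous, then it is monotone of degree $\sigma$.
\end{corollary}

\begin{proof}
If $[\kappa,x]\prec[1,y]$, then $[\kappa,x,z]\preceq[1,y,\kappa z]$ for small $z$. Apply Proposition \ref{main} to $\min\{f,j\omega^{-n/2-s}\}$, and let $z\to0$ and $j\to\infty$ by monotone convergence. Then use (b).
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{sym}}

\emph{Step 1. The integral equation.} Let $s$ be an integer and $u$ a classical solution. We test \eqref{pde} with $\varphi(|x|/R)$, where $0\leq\varphi\in C_c^\infty(0,\infty)$ equals one on $[1,2]$ and $|\Delta^s\varphi|\leq C\varphi^{1/p}$. By H\"older's inequality, the means of $u^p$ and $u$ over $\{R<|x|<2R\}$ are at most $CR^{-\sigma p}$ and $CR^{-\sigma}$, for all $R>0$. The potential of the indicator function of this annulus is at most $CR^n(R+|x|)^{-2\sigma}$. By the symmetry of $I_s$, the mean of $I_s(u^p)$ is also at most $CR^{-\sigma}$.

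Thus $w=|x|^\sigma(u-I_s(u^p))$, as a function of $t=\ln|x|$ and the point of $N$, has bounded $L^1$ norms on the sets $[t,t+1]\times N$. It solves $\mathcal Pw=0$, where
\begin{equation}\label{P}
\mathcal P=|x|^{\sigma+2s}(-\Delta)^s|x|^{-\sigma}=\prod_{j=0}^{s-1}\Big(-\Delta_N+\frac{(n-2)^2}4-(\partial_t+s-1-2j)^2\Big).
\end{equation}
Since $s-1<\frac{n-2}2$, the characteristic roots on each eigenspace of $\Delta_N$ are real and non-zero. Hence $w=0$, and \eqref{int} holds.

From now on $s$ is arbitrary. We have $u\in C^1(\C)$ by the usual bootstrap. Indeed, by the local Harnack inequality and interior estimates for the heat equation, large times and distant points contribute smooth terms to \eqref{int}, and the remaining part gains any amount of H\"older regularity less than $2s$.

We will show that $u$ is $\Lambda$-monotone of degree $\sigma$ for all $\Lambda$. This implies the theorem: if $|x|=|y|$ and $\kappa<1$, then $[\kappa,x]\preceq[1,y]$ for large $\Lambda$, so $u(x)\geq\kappa^\sigma u(y)$, and we let $\kappa\to1$.

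\emph{Step 2. Small $\Lambda$.} Take a continuous function $0\not\equiv f_0\geq0$ with $f_0\leq u^p$ and with compact support in $\C\setminus A_1$. By (a) it is $1$-monotone, and by Corollary \ref{cor} so is $I_sf_0>0$. For $|y|=1$ and small $c>0$ we have $[c/\omega(x),x]\preceq[1,y]$ for all $x$. Since $u\geq I_sf_0$, it follows that
\begin{equation}\label{lower}
u\geq c\,\omega^{-\sigma}.
\end{equation}
Let $\Lambda\leq1$ and consider a pair with $X\neq Y$, so that $y\in A_1$. By \eqref{lower} there is $c_0>0$ such that $u(x)\geq\kappa^\sigma u(y)$ whenever $\kappa\omega(x)\leq c_0$. Assume that $\kappa\omega(x)>c_0$ and put $d=d(x,y)$. The mirror of the pair satisfies $|b|^2=\alpha\beta+\kappa d^2$, so $\kappa d^2\leq\Lambda\alpha\beta\leq C\Lambda(1-\kappa)^2$. Since $\omega(x)\leq C(1+d^2)$, we get $d\leq C\sqrt\Lambda\,(1-\kappa)$ for small $\Lambda$. As $\ln u$ is locally Lipschitz, $\ln u(y)-\ln u(x)\leq\sigma(1-\kappa)\leq-\sigma\ln\kappa$ for small $\Lambda$. So $u$ is $\Lambda$-monotone for small $\Lambda$.

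Suppose that the supremum of the values for which $u$ is monotone is finite, and call it $\Lambda$. By (b), $u$ is $\Lambda$-monotone. For $x\notin A_\Lambda$, let $\hat u(x)$ be the supremum of $\kappa^\sigma u(y)$ over the pairs $[\kappa,x]\preceq[1,y]$ with $\kappa<1$. By (a), it is attained and $\hat u$ is upper semicontinuous. Moreover, $\hat u\leq u$.

\emph{Step 3. There are points arbitrarily close to $o$ at which $\hat u<u$.} Suppose that $u=\hat u$ near $o$. With $\alpha=1-\kappa$ and $\beta=|y|^2$, the condition $[\kappa,x]\preceq[1,y]$ reads, for small $|x|$ and $y$ in a compact set,
\[
\Theta_0(\kappa,y)+2\kappa|x||y|\cos\vartheta(x,y)+O(|x|^2)\geq0,\qquad\Theta_0=(1+\Lambda)\alpha\beta-(\alpha-\beta)^2-\beta .
\]
Let $M>0$ be the maximum of $\kappa^\sigma u(y)$ on the compact set $\{0\leq\kappa\leq1,\ \Theta_0\geq0\}$, attained at $(\kappa_0,y_0)$. Then $0<\kappa_0<1$ and $\Theta_0(\kappa_0,y_0)=0$. Multiplying $(\alpha,\beta)$ by $\lambda$ turns $\Theta_0$ into $\lambda^2\Theta_0+(\lambda^2-\lambda)\beta$. This has two consequences.

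First, $d\Theta_0\neq0$ at $(\kappa_0,y_0)$, and the Lagrange multiplier rule gives $\partial_\kappa\Theta_0<0$ there. So we may take $y=y_0$ and $\kappa=\kappa_0+c|x|\cos\vartheta(x,y_0)-C|x|^2$, with suitable $c,C>0$. This gives
\begin{equation}\label{cusp}
u(x)\geq M+c'|x|\cos\vartheta(x,y_0)-C'|x|^2,\qquad c'>0 .
\end{equation}
Second, a maximizer $(\kappa,y)$ for $\hat u(x)$ has $\Theta_0\geq-C|x|$, and $\kappa$ is bounded below by \eqref{lower}. So it lies within $O(|x|)$ of the above compact set, and $u(x)\leq M+C|x|$. Altogether $u=M+O(|x|)$.

By the Bishop--Gromov theorem, the area of the geodesic sphere of radius $\vartheta$ in $N$, divided by $\sin^{n-2}\vartheta$, is non-increasing. It vanishes near $\vartheta=\pi$. Hence $\cos\vartheta(\cdot,y_0)$ has positive mean over $N$. By \eqref{cusp}, the mean $\langle u\rangle(r)$ of $u$ over $N$ is at least $M+c''r$ for small $r$, with $c''>0$.

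On the other hand, $\langle u\rangle$ is the Euclidean Riesz potential of the radial function $\langle u^p\rangle=M^p+O(r)$. Up to a radial function which is smooth near $0$, it is therefore the potential of a compactly supported radial function bounded by $C|\xi|$. For $|\xi|>2|x|$, the spherical means in $\xi$ of $|x-\xi|^{-2\sigma}-|\xi|^{-2\sigma}$ are $O(|x|^2|\xi|^{-2\sigma-2})$. Thus
\[
|\langle u\rangle(r)-M|\leq C\Big(r^2+r^{1+2s}+r^2\int_r^1\varrho^{2s-2}\,d\varrho\Big)=o(r),
\]
a contradiction.

\emph{Step 4. A uniform margin.} By Step 3, there is a continuous $0\not\equiv f_1\geq0$ with compact support outside $A_\Lambda\cup A_{\Lambda+1}$, such that $u^p-f_1\geq\hat u^p$ on this support. Since $\sigma p=\frac n2+s$, the function $u^p-f_1$ is $\Lambda$-monotone of degree $\frac n2+s$, and $f_1$ is $(\Lambda+1)$-monotone. By Corollary \ref{cor}, $u_1=I_sf_1>0$ is $(\Lambda+1)$-monotone and $u-u_1$ is $\Lambda$-monotone.

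The set $K_\Lambda\setminus\{0\}$ is interior to $K_{\Lambda+1}$. By (a), there is thus $c>0$ such that a pair for $\Lambda$ is still a pair for $\Lambda+1$ after $\kappa$ is multiplied by $1+c(1-\kappa)$. Applying this to $u_1$, which is bounded below on $A_\Lambda$, we find $c_1>0$ with
\begin{equation}\label{margin}
\kappa^{-\sigma}u(x)\geq u(y)+c_1(1-\kappa)\qquad\text{for all pairs for }\Lambda .
\end{equation}

\emph{Step 5. Conclusion.} By the definition of $\Lambda$, there are $\Lambda_j\downarrow\Lambda$ and pairs $X^j=[\kappa_j,x_j]$, $Y^j=[1,y_j]$ for $\Lambda_j$ with $\kappa_j^{-\sigma}u(x_j)<u(y_j)$. By (a), we may assume that $X^j\to X$ and $Y^j\to Y=[1,y]$. Then $X\preceq Y$ for $\Lambda$, and $X\neq(0,o,0)$ by \eqref{lower}. There are three cases.

If $X=[\kappa,x]\neq Y$, then $\kappa<1$, and the continuity of $u$ contradicts \eqref{margin}.

If $X_2=o$, that is, if $x_j$ tends to the vertex or to infinity, then $X_1<1$, and the mirror $Y-X$ has the non-zero value $-X_1|y|^2-X_3$ at $y$. So the motion of $Y$ in (b) gives points $Y'$ arbitrarily close to $Y$ with $m(Y')=0$ and $X\prec Y'$. For large $j$, $(X^j,Y')$ is a pair for $\Lambda$. We apply \eqref{margin} to it and let $j\to\infty$ and then $Y'\to Y$. This gives $u(y)\geq u(y)+c_1(1-X_1)$, a contradiction.

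If $X=Y$, let $e_j$ be the mirror of $(X^j,Y^j)$. Along a subsequence, $e_j/(1-\kappa_j)$ converges to a mirror $e\in K_\Lambda$ at $y$ with $\alpha=1$. At $x_j$ we have $\nabla e_j=2(\bar x_j-\bar y_j)$ and $e_j(x_j)=|\bar x_j-\bar y_j|^2$. Hence $e(y)=0$ and
\[
\tfrac12T^e_\sigma u(y)=\lim_{j\to\infty}\frac{u(x_j)-\kappa_j^\sigma u(y_j)}{1-\kappa_j}\leq0 .
\]
But \eqref{margin}, applied to the pairs in (c), gives $\frac12T^e_\sigma u(y)\geq c_1$. This last contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{class}}

For $N=\Sp^{n-1}$ the statement is contained in Theorem A. Otherwise every solution is radial by Theorem \ref{sym}. On radial functions $\Delta$ and $I_s$ act as in $\R^n$. So the solutions on $\C$ are exactly the radial functions listed in Theorem A.\qed

\subsection{Proof of Theorem \ref{sharp}}

By \cite{Uh} and scaling, there are smooth metrics $h_0$, arbitrarily $C^2$-close to the round one, whose first non-zero eigenvalue is simple and equal to $n-1$. Such a metric is not round. Let $\mathcal P_\mu$ be the operator \eqref{P} for $h=h_0/\mu$, and fix $q>n$. We consider the $C^1$ map
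\[
(\mu,v)\mapsto\mathcal P_\mu v-v_+^p
\]
on functions $v\in W^{2s,q}(\R\times N)$ which are even in $t$, with values in the even functions in $L^q$. For all $\mu$ it vanishes at $v_0=c_{n,s}(2\cosh t)^{-\sigma}$. The linearization $\mathcal P_1-pv_0^{p-1}$ is a compact perturbation of an isomorphism, and it preserves the eigenspaces of $-\Delta_{h_0}$. For the eigenvalue $\lambda$,
\[
\mathcal P_\mu=\prod_{j=0}^{s-1}\big((\nu+s-1-2j)^2-\partial_t^2\big),\qquad\nu=\sqrt{\mu\lambda+(n-2)^2/4},
\]
and the symbol of this operator has a positive derivative with respect to $\nu$.

For $\lambda=0$ and $\lambda=n-1$ the linearization is the same as in Euclidean space, where its spectrum is known \cite{BWW}. For $\lambda=0$ its kernel is spanned by the odd function $v_0'$. For $\lambda=n-1$ it is non-negative, with kernel spanned by $(\cosh t)^{-\sigma-1}$. Hence it is injective for $\lambda>n-1$. The even kernel is thus spanned by one function $w$, which is not constant on $N$, and $\langle\partial_\mu\mathcal P_\mu w,w\rangle>0$.

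The theorem of Crandall and Rabinowitz on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR} now gives solutions $v=v_0+\ep w+o(\ep)$ with $\mu\to1$. They are positive, because each factor in \eqref{P} has a positive inverse, and they are smooth by elliptic regularity. Then $u=|x|^{-\sigma}v$ is a non-radial solution of \eqref{pde}. Finally, $\Ric_h\geq(n-2-\delta)h$ if $h_0$ is close to the round metric and $\ep$ is small.\qed

\section{Appendix: Proof of Lemma \ref{heat}}

We use the following maximum principle. Suppose that a continuous weak subsolution of the heat equation on $\C\times[0,T]$ vanishes at $t=0$, is bounded for $|x|\geq1$, and is uniformly $o(|x|^{2-n})$ at the vertex. Then it is non-positive. This follows by comparison with $\ep(|x|^{2-n}+|x|^2+2nt)$.

Let $\vec P_t$ be the semigroup on vector fields generated by the Friedrichs extension of $\nabla^*\nabla+\Ric$. Since $\Ric\geq0$, Kato's inequality on an exhaustion of $\C$ gives $|\vec P_tb|\leq P_t|b|$; compare \cite{HSU}.

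Let $\varphi\in C_c^\infty(\C)$. Then $P_t\varphi$ and $\Delta P_t\varphi$ are uniformly bounded. So the blow-ups of $P_t\varphi$ at the vertex subconverge in $C^1_{\rm loc}$ to bounded harmonic functions on $\C$, which are constant by separation of variables. Hence $|\nabla P_t\varphi|=o(1/|x|)$, uniformly in $t$. By Bochner's formula, $|\nabla P_t\varphi-\vec P_t\nabla\varphi|$ is a subsolution, and by the maximum principle it vanishes. Duality and scaling, respectively, now give
\begin{equation}\label{comm}
\dv\vec P_tb=P_t\dv b,\qquad ZP_t\varphi=P_t(Z\varphi-2t\Delta\varphi)
\end{equation}
for smooth compactly supported $b$ and $\varphi$.

Let $(\alpha,b,\beta)$ be a smooth compactly supported field with values in $K$, and put $q=\dv V=2Z\alpha+2n\alpha-2\dv b$. The field $(\alpha_t,b_t,\beta_t)=(P_t\alpha,\vec P_tb,P_t\beta)$ has values in $K$, because $K$ is a convex cone and $|b_t|\leq P_t|b|$. Define $\rho_t$, $V_t$ and $q_t$ from this field. By \eqref{comm},
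\[
q_t=P_t(q-4t\Delta\alpha).
\]
Using $\nabla Z=\mathrm{Id}$ and $\Ric(Z,\cdot)=0$, we compute
\[
(\partial_t-\Delta)\rho_t=-4Z\alpha_t-2n\alpha_t+4\dv b_t=-2q_t+2n\alpha_t .
\]
Since $\rho_t$ is bounded, the maximum principle yields
\[
\rho_t=P_t(\rho-2tq+2nt\alpha+4t^2\Delta\alpha).
\]

We apply \eqref{key} to the field at time $t$ and test with a radial cutoff for $\{1/R<|x|<R\}$. Near the vertex, $\tau$, $\rho_t$ and $V_t$ are bounded, and $|\nabla\rho_t|\leq C/|x|$. So the terms containing derivatives of the cutoff are $O(R^{2-n})$ there. At infinity they tend to zero by Gaussian decay. Therefore
\[
\int_\C f\rho_t+\tau\big(\Delta\rho_t-2(s-1)(q_t-2\gamma\alpha_t)\big)\geq0 .
\]
By the symmetry of $P_t$, this is
\[
\int_\C g_t\,(\rho-2tq+2nt\alpha+4t^2\Delta\alpha)-2(s-1)\tau_t\,(q-4t\Delta\alpha-2\gamma\alpha)\geq0 .
\]
After integration by parts, the integrand becomes the left side of \eqref{flow} for the field $(\alpha,b,\beta)$. Since this field is arbitrary, \eqref{flow} holds pointwise.\qed

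\end{document}
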